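# A Short Proof of the Parameterized Approximation Scheme for Bidirected Steiner Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** An instance of Directed Steiner Network (DSN) consists of an $n$-vertex digraph with non-negative weights and $k$ demand pairs, and one seeks a cheapest subgraph with an $s\to t$ path for every demand $(s,t)$. Chitnis, Feldmann and Manurangsi proved that in bidirected graphs a solution costing at most $1+\varepsilon$ times the cheapest planar one can be found in $2^{O(k^2)}n^{2^{O(1/\varepsilon)}}$ time.

We give a short proof of this theorem, which also lowers the runtime to $2^{O(k\log k)}n^{O(1/\varepsilon)}$. It combines Baker's layering with one elementary fact: in a graph without chorded cycles, the number of edges is at most a constant times the number of vertices of degree at most two. The same argument applies to solutions that exclude any fixed minor.

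## 1 Introduction

In the **Directed Steiner Network (DSN)** problem we are given a digraph $G$ on $n$ vertices with non-negative arc weights, and a set $\mathcal D$ of $k$ ordered pairs of vertices, called *demands*. A *solution* is a subgraph of $G$ that contains an $s\to t$ path for every $(s,t)\in\mathcal D$. Its *cost* is its total weight. The vertices occurring in demands are the *terminals*. They form a set $R$ with $|R|\le 2k$.

A cheapest solution can be found in $n^{O(k)}$ time [13], but the problem is W[1]-hard for the parameter $k$ [15]. Under Gap-ETH, even a ratio of $k^{1/4-o(1)}$ is out of reach in $f(k)\cdot n^{O(1)}$ time [9]. Chitnis, Feldmann and Manurangsi [5] therefore combined two restrictions.

- The input is *bidirected*: the reverse of each arc is present and has the same weight.
- The output is compared with the cheapest *planar* solution, whose cost we denote by $\mathrm{OPT}$.

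The resulting problem is called $\text{bi-DSN}_{\text{Planar}}$. An *$\alpha$-approximation* for it is any solution of cost at most $\alpha\cdot\mathrm{OPT}$. Neither $G$ nor the output has to be planar. The main theorem of [5] states that for every $\varepsilon>0$ a $(1+\varepsilon)$-approximation can be computed in $2^{O(k^2)}n^{2^{O(1/\varepsilon)}}$ time.

### 1.1 Our results

**Planar solutions.** We prove that theorem with a better runtime.

**Theorem 1.1.** *For every $0<\varepsilon\le1$, a $(1+\varepsilon)$-approximation for $\text{bi-DSN}_{\text{Planar}}$ can be computed in $2^{O(k\log k)}n^{O(1/\varepsilon)}$ time.*

For $\varepsilon>1$ one runs the algorithm with $\varepsilon=1$, so Theorem 1.1 contains [5, Theorem 1.1] in full. It also answers the question in [5] of whether the runtime can depend less than doubly exponentially on $1/\varepsilon$. Some dependence of the exponent of $n$ on $\varepsilon$ is unavoidable unless FPT = W[1], by [5, Theorem 1.3].

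**Excluded minors and optimum solutions.** Two more results follow in a few lines each. The first answers another question of [5]. The second improves the runtime $2^{O(k^{3/2}\log k)}n^{O(\sqrt k)}$ of [5, Theorem 1.4].

**Theorem 1.2.** *Fix a graph $H$. Theorem 1.1 remains true if $\mathrm{OPT}$ is the cost of the cheapest $H$-minor-free solution, with the constant in the exponent of $n$ depending on $H$.*

**Theorem 1.3.** *For $\text{bi-DSN}_{\text{Planar}}$, a solution of cost at most $\mathrm{OPT}$ can be computed in $2^{O(k\log k)}n^{O(\sqrt k)}$ time.*

**Remark.** As in [5], the parameter $k$ may be replaced by $|R|$ in all runtimes.

### 1.2 Our techniques

**The earlier proof.** The only earlier proof we know is that of [5]. It generalizes the Borchers–Du theorem [4] by covering a planar optimum with solutions on $2^{O(1/\varepsilon)}$ terminals each. It has four main steps.

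1. After a degree reduction, a case analysis of two overlapping arborescences assigns to each vertex a path to a terminal, at small total cost.
2. A weighted $r$-division is derived from the Klein–Plotkin–Rao theorem [16].
3. The small instances are solved using the grid minor theorem and an algorithm of Feldmann and Marx [14].
4. A dynamic program over reachability patterns assembles the pieces.

**The present proof.** We do not cut the solution into pieces. The algorithm guesses the shape of the entire solution, an abstract digraph of size $O(k)$, and computes the best way to place its vertices in $G$. This is easy when the non-terminals of the shape induce a graph of small treewidth.

To see that a good shape exists, we first simplify the optimum until no cycle has a chord and all non-terminals have degree at least three. We then use a single counting lemma twice. Applied to the whole graph, it gives the size bound $O(k)$. Applied to the vertices at distance more than $x$ from $R$, and integrated over $x$, it shows that moving *all* vertices to their nearest terminals costs $O(\mathrm{OPT})$. Hence one of Baker's $O(1/\varepsilon)$ vertex classes can be moved for at most $\varepsilon\cdot\mathrm{OPT}$, and the remaining non-terminals induce a graph of treewidth $O(1/\varepsilon)$.

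The proof of Theorem 1.1 quotes only two textbook facts: Baker's partition of planar graphs, and the description of treewidth by elimination orders. It does not reprove the covering theorem of [5] or the approximate kernel derived from it.

### 1.3 Related work

Several ideas below come from earlier work. Reorienting a cycle in order to discard a chord is from [5, Lemmas 2.1 and 2.2]. Bypassing non-terminals with two neighbours is standard [5, 12]. Paying for a decomposition with cheap paths to terminals goes back to Du, Zhang and Feng [11] and to Borchers and Du [4]. Our Lemma 3.3 is the counterpart of [5, Lemma 4.3], with a different proof. A linear size bound like our Corollary 2.4 appears within the proof of [5, Corollary 4.2].

Dirac [10] and Plummer [18] studied 2-connected graphs without chorded cycles, in which a constant fraction of the vertices have degree two. Our counting lemma is a variant of this fact without the connectivity assumption, and we prove it directly.

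Integrating a cut inequality over thresholds is the co-area argument familiar from Cheeger-type inequalities. Layering is due to Baker [1]; see [17] for its use in valued constraint satisfaction, of which our placement problem is an instance. We solve that problem by classical variable elimination [2].

### 1.4 Organization of the paper

Section 2 simplifies the optimum and proves the counting lemma. Section 3 proves Theorem 1.1, and Section 4 derives Theorems 1.2 and 1.3. Section 5 lists open questions.

## 2 Structural properties of optimum solutions

For a digraph $F$, let $\overline F$ be its underlying simple undirected graph, in which two opposite arcs give one edge. Planarity and minors refer to this graph. A *chord* of a cycle is an edge that joins two vertices of the cycle but does not belong to it. A graph is *chordless* if none of its cycles has a chord.

We discard demands of the form $(s,s)$ and components of $G$ without terminals, and we assume that the instance has a solution. It then has a planar one, namely a spanning forest taken in both directions. Let $N$ be a cheapest planar solution.

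Let $d$ be the shortest-path distance in $G$, with value $\infty$ between different components. It satisfies the triangle inequality, and it is symmetric because $G$ is bidirected.

### 2.1 Templates

**Definition 2.1.** A *template* is a digraph $F$ with $R\subseteq V(F)$ that contains an $s\to t$ path for every demand $(s,t)$. It has no loops or parallel arcs, but opposite arcs are allowed. Its vertices outside $R$ are *Steiner vertices*.

A *placement* of $F$ is a map $\varphi\colon V(F)\to V(G)$, not necessarily injective, that fixes every terminal. Its *length* is
$$\operatorname{len}(F,\varphi)=\sum_{uv\in E(F)}d(\varphi(u),\varphi(v)).$$
If $V(F)\subseteq V(G)$, we write $\operatorname{len}(F)$ for the length of the identity placement.

The arcs of a template need not be arcs of $G$. Still, every placement of finite length yields a solution of cost at most that length: take the union of one shortest $\varphi(u)\to\varphi(v)$ path for each arc $uv$.

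**Lemma 2.2.** *There is a template $F$ with $V(F)\subseteq V(G)$ and $\operatorname{len}(F)\le\mathrm{OPT}$ such that*

1. *$\overline F$ is a minor of $\overline N$,*
2. *$\overline F$ is chordless, and*
3. *every Steiner vertex has degree at least three in $\overline F$.*

*Proof.* Start with $F=N$ and apply the following two operations for as long as possible.

Suppose a cycle $C$ of $\overline F$ has a chord $e$. Delete all arcs corresponding to $e$ or to edges of $C$, and insert a directed cycle along $C$. Each edge of $C$ carried at least one arc before and carries exactly one now. As $d$ is symmetric, the length does not increase. Both ends of every deleted arc lie on the new directed cycle, so all demands remain satisfied. The new underlying graph is $\overline F-e$.

Suppose a Steiner vertex $v$ has at most two neighbours. For each directed path $u\to v\to w$ with $u\ne w$, add the arc $uw$ if it is absent. Then delete $v$. All demands remain satisfied. The bypassed paths share no arc, so by the triangle inequality the length does not increase. The new underlying graph arises by deleting $v$ or contracting an edge at $v$.

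Each operation replaces $\overline F$ by a proper minor. So the process ends, and the final template has all three properties. ∎

### 2.2 Counting edges in chordless graphs

**Lemma 2.3.** *A chordless simple graph with $\ell$ vertices of degree at most two has at most $15\ell$ edges.*

*Proof.* Let the graph be $(V,E)$ and fix a depth-first search forest. Write $x\prec y$ if $x$ is a proper ancestor of $y$, and let $[x,y]$ be the forest path between them. Every edge outside the forest is a *back edge* $va$, where $a\prec v$ and $a$ is not the parent of $v$. We say that it *starts* at $v$ and *ends* at $a$.

Call a vertex *plain* if it has exactly one child and degree at least three. A plain vertex meets at most two forest edges, so it meets a back edge. We make three observations, each by exhibiting a chord.

**(a)** *If distinct back edges $ub$ and $va$ start at $u$ and $v$, where $u\preceq v$, then $b\prec a$. In particular, at most one back edge starts at each vertex.*

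Otherwise $a\preceq b\prec u\preceq v$, and $ub$ is a chord of the cycle formed by $[a,v]$ and $va$. The second statement follows by taking $u=v$ and exchanging the roles of the two edges.

**(b)** *If a back edge $va$ starts at $v$ and the parent $u$ of $v$ is plain, then no back edge ends at $u$. Hence one starts at $u$.*

Suppose a back edge $xu$ ends at $u$. Since $v$ is the only child of $u$, we have $a\prec u\prec v\prec x$. Then $uv$ is a chord of the cycle formed by $[a,u]$, $ux$, $[v,x]$ and $va$.

**(c)** *If a back edge $va$ starts at $v$, then the parent $u$ and the grandparent $w$ of $v$ are not both plain.*

Suppose they are. Applying (b) twice gives back edges $ub$ and $wc$ starting at $u$ and $w$, and shows that $a\ne w$. With (a) we get $c\prec b\prec a\prec w$. Then $ub$ is a chord of the cycle formed by $[c,a]$, $av$, $vu$, $uw$ and $wc$.

Now we count. By (a), the leaves of the forest have degree at most two in the graph, so there are at most $\ell$ leaves. Hence at most $\ell$ vertices have two or more children. Every non-plain vertex has degree at most two or has two or more children, so at most $2\ell$ vertices are non-plain.

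There are exactly as many vertices with a plain parent as there are plain vertices. Therefore the set $Y$ of vertices with a non-plain parent has size at most $2\ell$. By (c), every back edge starts in $Y$ or at the only child of a vertex of $Y$. By (a) there are thus at most $4\ell$ back edges, and $|E|\le|V|+4\ell$. Summing degrees gives $3(|V|-\ell)\le2|E|$, and so
$$3|E|\le3|V|+12\ell\le2|E|+15\ell. \qquad ∎$$

Call a template *small* if it has at most $30|R|$ arcs and at most $10|R|$ Steiner vertices.

**Corollary 2.4.** *The template $F$ of Lemma 2.2 is small.*

*Proof.* Only terminals can have degree at most two, so $\overline F$ has at most $15|R|$ edges by Lemma 2.3. Each edge carries at most two arcs, and each Steiner vertex meets at least three edges. ∎

## 3 An approximation scheme for $\text{bi-DSN}_{\text{Planar}}$

Theorem 1.1 rests on the following structural statement.

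**Theorem 3.1.** *For every integer $p\ge2$ there is a small template $F'$ with $V(F')\subseteq V(G)$ such that $\overline{F'}-R$ has treewidth at most $3p$ and*
$$\operatorname{len}(F')\le(1+61/p)\cdot\mathrm{OPT}.$$

**Consequences of Theorem 3.1.** We first show that such templates can be searched exhaustively.

**Lemma 3.2.** *Given an integer $\omega\ge0$, consider all small templates $F$ for which $\overline F-R$ has treewidth at most $\omega$. A pair $(F,\varphi)$ of minimum length among all placements of these templates can be found in $2^{O(k\log k)}n^{\omega+O(1)}$ time.*

*Proof.* To *eliminate* a vertex of a graph means to turn its neighbourhood into a clique and then delete the vertex. A graph has treewidth at most $\omega$ if and only if its vertices can be eliminated in some order so that each has at most $\omega$ neighbours when its turn comes (see, e.g., [3]).

For each $m\le10|R|$, list all digraphs on $R\cup\{1,\dots,m\}$ with at most $30|R|$ arcs. There are $2^{O(|R|\log|R|)}$ of them. Keep those that are templates and for which $1,\dots,m$ is such an elimination order of $\overline F-R$. Up to renaming Steiner vertices, these are exactly the templates in question.

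Fix one of them. Its length is a sum of terms, one per arc, in the variables $\varphi(1),\dots,\varphi(m)$. The variables of each term form a clique of $\overline F-R$, and we maintain this property as the vertices are eliminated.

When $i$ is eliminated, the terms containing $\varphi(i)$ involve at most $\omega$ other variables, all of them current neighbours of $i$. Replace these terms by a single one, the minimum of their sum over $\varphi(i)\in V(G)$, and store it as a table together with the minimizers. This preserves both the clique property and the overall minimum, and takes $|R|^{O(1)}n^{\omega+1}$ time. After $m$ steps the minimum is known, and the stored minimizers give a placement attaining it. ∎

*Proof of Theorem 1.1.* Let $p=\lceil61/\varepsilon\rceil$ and apply Lemma 3.2 with $\omega=3p$. This takes $2^{O(k\log k)}n^{O(1/\varepsilon)}$ time. By Theorem 3.1, the placement found has length at most $(1+\varepsilon)\mathrm{OPT}$. Replacing its arcs by shortest paths gives a solution of at most this cost. ∎

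**Proving Theorem 3.1.** Let $F$ be the template of Lemma 2.2. For a vertex $v$ of $F$, let $\deg(v)$ be the number of arcs entering or leaving $v$, and let
$$\rho(v)=\min_{t\in R}d(v,t).$$
Moving $v$ to a nearest terminal increases the length by at most $\deg(v)\rho(v)$. We need two lemmas. The first bounds the sum of these amounts and does not use planarity.

**Lemma 3.3.** $\displaystyle\sum_{v\in V(F)}\deg(v)\rho(v)\le61\cdot\mathrm{OPT}$.

The second is Baker's partition, which we quote. Its classes are the outerplanarity layers taken modulo $p$.

**Lemma 3.4** ([1, 3]; see also [6, Section 7.7]). *For every integer $p\ge2$, the vertices of a planar graph can be partitioned into $p$ possibly empty classes so that deleting any one class leaves a graph of treewidth at most $3p$.*

We combine the two lemmas and then prove the first.

*Proof of Theorem 3.1.* The graph $\overline F-R$ is planar, being a minor of $\overline N$. Partition it by Lemma 3.4. By Lemma 3.3, some class $S$ satisfies
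$$\sum_{v\in S}\deg(v)\rho(v)\le\frac{61}{p}\cdot\mathrm{OPT}.$$
Obtain $F'$ from $F$ by merging each $v\in S$ into a terminal nearest to $v$, and discarding loops and duplicate arcs.

Paths of $F$ become walks of $F'$, and terminals do not move, so $F'$ is a template. It is small because $F$ is small. The graph $\overline{F'}-R$ equals $(\overline F-R)-S$ and so has treewidth at most $3p$. Finally, the triangle inequality gives
$$\operatorname{len}(F')\le\operatorname{len}(F)+\sum_{v\in S}\deg(v)\rho(v)\le(1+61/p)\cdot\mathrm{OPT}. \qquad ∎$$

*Proof of Lemma 3.3.* For $x\ge0$ let $V_x=\{v\in V(F):\rho(v)>x\}$. Let $I(x)$ be the number of arcs with both ends in $V_x$, and $B(x)$ the number with exactly one end in $V_x$.

The set $V_x$ contains no terminal. So a vertex of degree at most two in the chordless graph $\overline F[V_x]$ has a neighbour outside $V_x$, and there are at most $B(x)$ such vertices. By Lemma 2.3, $\overline F[V_x]$ has at most $15B(x)$ edges. Hence
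$$I(x)\le30B(x)\qquad\text{for all }x\ge0.$$

An arc $uv$ is counted by $I(x)$ exactly when $x<\min\{\rho(u),\rho(v)\}$. It is counted by $B(x)$ exactly when $\min\{\rho(u),\rho(v)\}\le x<\max\{\rho(u),\rho(v)\}$. Integrating over $x\ge0$ therefore yields
$$\sum_{uv\in E(F)}\min\{\rho(u),\rho(v)\}\le30\sum_{uv\in E(F)}|\rho(u)-\rho(v)|.$$
Since $d$ is symmetric and satisfies the triangle inequality, $|\rho(u)-\rho(v)|\le d(u,v)$. Thus
$$\sum_{v\in V(F)}\deg(v)\rho(v)=\sum_{uv\in E(F)}\Big(2\min\{\rho(u),\rho(v)\}+|\rho(u)-\rho(v)|\Big)\le61\operatorname{len}(F)\le61\cdot\mathrm{OPT}. \qquad ∎$$

This completes the proof of Theorem 1.1.

## 4 Excluded minors and optimum solutions

### 4.1 Solutions excluding a fixed minor

Planarity entered the argument only through Lemma 3.4. Demaine, Hajiaghayi and Kawarabayashi, building on DeVos et al. [8], proved the following extension of that lemma.

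**Theorem 4.1** ([7]). *For every graph $H$ there is a constant $c_H$ with the following property. For every integer $p\ge2$, the vertices of an $H$-minor-free graph can be partitioned into $p$ classes so that deleting any one class leaves a graph of treewidth at most $c_Hp$.*

*Proof of Theorem 1.2.* Let $N$ be a cheapest $H$-minor-free solution; if there is none, there is nothing to prove. Lemma 2.2, Corollary 2.4 and Lemma 3.3 hold with the same proofs, and $\overline F$ is $H$-minor-free because it is a minor of $\overline N$. Using Theorem 4.1 in place of Lemma 3.4 gives Theorem 3.1 with treewidth bound $c_Hp$. Now apply Lemma 3.2 with $p=\lceil61/\varepsilon\rceil$ and $\omega=\lceil c_Hp\rceil$. ∎

### 4.2 Computing optimum solutions

*Proof of Theorem 1.3.* Let $F$ be the small template of Lemma 2.2, and apply Lemma 3.4 to $\overline F-R$ with $p=\lceil\sqrt{|R|}\,\rceil$. The smallest class has at most $10\sqrt{|R|}\le10p$ vertices. Deleting a vertex lowers the treewidth by at most one, so $\overline F-R$ has treewidth at most $13p$. Lemma 3.2 with $\omega=13p$ then finds a placement of length at most $\operatorname{len}(F)\le\mathrm{OPT}$ in the stated time. ∎

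## 5 Open Questions

- Can the factor $2^{O(k\log k)}$ in Theorem 1.1, which comes from listing templates, be reduced to $2^{O(k)}$?
- Is there an approximation scheme with runtime $f(k,\varepsilon)\cdot n^{o(1/\varepsilon)}$?
- The approximate kernel of [5] has size $k^{2^{O(1/\varepsilon)}}$. Our argument improves only the runtime, and the question in [5] about a smaller kernel is not settled here.
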